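\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A short proof of the cutoff theorem for Sudler products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_N(\alpha)=\prod_{r=1}^N|2\sin\pi r\alpha|$. Grepstad, Neum\"uller and Zafeiropoulos proved that $\liminf_N P_N(\alpha)=0$ and $\limsup_N P_N(\alpha)/N=\infty$ for every quadratic irrational whose period contains a digit of size at least $23$. We give a short elementary proof, which applies to every irrational with infinitely many digits of size at least $8$. It rests on an inequality between the Sudler products at two consecutive convergent denominators. Keeping one further term in this inequality yields Hauke's optimal cutoff $7$.
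\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Introduction}
For an irrational $\alpha\in(0,1)$, consider the Sudler products
\[
P_N(\alpha)=\prod_{r=1}^N|2\sin\pi r\alpha|,\qquad N=1,2,\ldots
\]
This note concerns conditions on the continued fraction digits of $\alpha$ which force
\begin{equation}\label{goal}
\liminf_{N\to\infty}P_N(\alpha)=0\qquad\text{and}\qquad\limsup_{N\to\infty}\frac{P_N(\alpha)}{N}=\infty .
\end{equation}

The question whether the first relation always holds goes back to Erd\H{o}s and Szekeres \cite{ES}. By work of Lubinsky \cite{Lu}, it holds as soon as infinitely many digits exceed a very large absolute constant. It fails for the golden ratio \cite{GKN}, and Aistleitner, Technau and Zafeiropoulos \cite{ATZ} found that $[0;b,b,\ldots]$ satisfies \eqref{goal} exactly when $b\geq6$. Longer periods are the subject of the main theorem of \cite{GNZ}, which is Theorem 3 there.

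\medskip
\textbf{Theorem (Grepstad, Neum\"uller, Zafeiropoulos):} \textit{If $\ell\geq2$ and $\max_j a_j\geq23$, then the quadratic irrational $\alpha=[0;b_1,\ldots,b_h,\overline{a_1,\ldots,a_\ell}]$ satisfies \eqref{goal}.}
\medskip

The proof in \cite{GNZ} first identifies the limit functions of perturbed Sudler products as infinite products. It then shows that one of them is smaller than $1$ at the origin, using a discrepancy bound, a comparison with the sinc function, and separate estimates for even and odd $\ell$. Hauke \cite{Ha2} extended the method to all badly approximable numbers, with an asymptotic product formula in place of the limit functions, and obtained the best possible constant. We quote his result from the account in \cite{GH}.

\medskip
\textbf{Theorem (Hauke):} \textit{If $\limsup_n a_n\geq7$, then $\alpha=[0;a_1,a_2,\ldots]$ satisfies \eqref{goal}. The constant $7$ cannot be replaced by $6$.}
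\medskip

Another route, taken by Aistleitner and Borda \cite{AB}, compares $\alpha$ with its convergents through Lubinsky's bounds for cotangent sums. It shows in particular that the two relations in \eqref{goal} are equivalent for badly approximable $\alpha$.

These approaches estimate the Sudler product at a single convergent denominator $q_n$. Its size depends on the earlier digits of $\alpha$, and discrepancy or cotangent sums are needed to control this dependence. We instead estimate a weighted geometric mean of the products at $q_n$ and $q_{n-1}$. The identity $\int_0^1\log|2\sin\pi x|\,dx=0$ leads to a bound for this mean that requires no information on the earlier digits. Apart from this integral, we use only the textbook facts listed next.

\subsection{The irrational $\alpha=[0;a_1,a_2,\ldots]$}
Write $p_n/q_n=[0;a_1,\ldots,a_n]$, $\delta_n=|q_n\alpha-p_n|$ and $\rho_n=\delta_n/\delta_{n-1}$. For $n\geq2$ we have $q_n>q_{n-1}\geq 1$ and
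\begin{equation}\label{cf}
q_n\alpha-p_n=(-1)^n\delta_n,\qquad 0<\delta_n<\delta_{n-1}<\frac1{q_n},\qquad \frac1{\rho_n}=[a_{n+1};a_{n+2},\ldots],
\end{equation}
the first relation being valid for $n=1$ as well. If $\|x\|$ is the distance from $x$ to $\mathbb Z$, the best approximation property of the convergents reads
\begin{equation}\label{best}
\|m\alpha\|\geq\delta_{n-1}\qquad\text{for all integers $m$ with } 0<|m|<q_n .
\end{equation}
See \cite{Kh} for these facts.

\subsection{Main Results}
The core of the argument is a pair of inequalities which hold for every irrational.

\begin{thm}\label{thm:ineq}
For every irrational $\alpha\in(0,1)$ and every $n\geq3$,
\begin{equation}\label{upper}
P_{q_n}(\alpha)\,P_{q_{n-1}}(\alpha)^{\rho_n}\leq e^2\,\frac{\sin\pi\delta_n}{\sin\pi\delta_{n-1}}
\end{equation}
and
\begin{equation}\label{lower}
\max\left\{\frac{P_{q_n-1}(\alpha)}{q_n},\ \frac{P_{q_{n-1}-1}(\alpha)}{q_{n-1}}\right\}\geq\frac1{2\pi}.
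\end{equation}
\end{thm}

The next statement passes from the denominators $q_n$ to general $N$. It is the criterion of \cite[Lemma 1]{ATZ} and \cite[Theorem 2]{GNZ} without the assumption of periodicity, and we prove it directly.

\begin{thm}\label{thm:crit}
If $\alpha\in(0,1)$ is irrational and $\liminf_nP_{q_n}(\alpha)<1$, then \eqref{goal} holds.
\end{thm}

The right-hand side of \eqref{upper} is asymptotic to $e^2\rho_n$, which is less than $e^2/a_{n+1}$. Since $e^2<8$, the two theorems combine to give the following.

\begin{thm}\label{thm:main}
If $a_n\geq8$ for infinitely many $n$, then $\alpha=[0;a_1,a_2,\ldots]$ satisfies \eqref{goal}.
\end{thm}

Every digit in the period of a quadratic irrational occurs infinitely often, so Theorem~\ref{thm:main} contains the theorem of Grepstad, Neum\"uller and Zafeiropoulos in full. Their result on limit functions, \cite[Theorem 1]{GNZ}, is neither used nor reproved here.

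\begin{rem}
Several of our tools have appeared before. The symmetry $r\mapsto q_n-r$ underlies the factorisation of Verschueren and Mestel \cite{VM} and the reflection principle of \cite{ATZ,AB}. Log-concavity of shifted Sudler products is used in \cite{ATZ,Ha1}. Lemma \ref{lem:id} below is an integrated form of the classical partition of the circle into two towers, a standard device for Birkhoff sums over rotations (see e.g.\ \cite{SU}). The consequence $\limsup_NP_N(\alpha)/N>0$ of \eqref{lower} also follows from \cite{Lu}, as noted in \cite{AB}. What appears to be new is Theorem \ref{thm:ineq}, and with it the proof of the cutoff theorem.
\end{rem}

\subsection{Organization of the paper}
Sections \ref{sec:ineq}, \ref{sec:crit} and \ref{sec:main} contain the proofs of the three theorems, in order. Section \ref{sec:seven} is a supplement, not needed for these proofs, which lowers the cutoff from $8$ to $7$. From now on $\alpha$ is fixed and $P_N=P_N(\alpha)$.

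\section{Proof of Theorem \ref{thm:ineq}}\label{sec:ineq}

Put
\[
f(x)=\log|2\sin\pi x|,\qquad F(t)=\int_0^tf(x)\,dx .
\]
The function $f$ is even, $1$-periodic and concave on $(0,1)$. Since $\int_0^1f=0$, the function $F$ is also $1$-periodic. For $0<x\leq t\leq\frac12$ we have $\frac xt\sin\pi t\leq\sin\pi x\leq\pi x$. Taking logarithms and integrating over $x$ gives
\begin{equation}\label{F}
t\big(f(t)-1\big)\leq F(t)\leq t\big(\log(2\pi t)-1\big),\qquad 0<t\leq\tfrac12 .
\end{equation}
We work with the shifted sums
\[
g_n(x)=\sum_{r=1}^{q_n-1}f\big(r\alpha+(-1)^nx\big),
\]
which satisfy
\begin{equation}\label{g0}
g_n(0)=\log P_{q_n-1},\qquad g_n(0)+f(\delta_n)=\log P_{q_n}.
\end{equation}
Given $n\geq2$, we abbreviate
\[
q=q_n,\qquad q'=q_{n-1},\qquad d=\delta_n,\qquad D=\delta_{n-1},
\]
so that $0<d<D<\frac12$. The first lemma is an exact relation between $g_n$ and $g_{n-1}$.

\begin{lem}\label{lem:id}
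For $n\geq2$,
\begin{equation}\label{id}
\int_{-D}^0g_n(x)\,dx+\int_{-d}^0g_{n-1}(x)\,dx+F(D)+F(d)=0 .
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=(-1)^n\alpha$ and $S(N)=\sum_{r=0}^{N-1}F(r\beta)$. By \eqref{cf}, $q\beta\equiv d$ and $q'\beta\equiv-D\pmod 1$. As $f$ is even and $F$ is periodic,
\begin{align*}
F(D)+\int_{-D}^0g_n(x)\,dx&=\sum_{r=0}^{q-1}\big(F(r\beta)-F(r\beta-D)\big)=S(q)+S(q')-S(q+q'),\\
F(d)+\int_{-d}^0g_{n-1}(x)\,dx&=\sum_{r=0}^{q'-1}\big(F(r\beta+d)-F(r\beta)\big)=S(q+q')-S(q)-S(q').
\end{align*}
Adding the two lines gives \eqref{id}.
\end{proof}

The second lemma compares the integrands with their values at the origin.

\begin{lem}\label{lem:shape}
For $n\geq2$ the following hold.
\begin{itemize}
\item[(i)] $g_n(-d-x)=g_n(x)$ for all $x$, and $g_n(x)\geq g_n(0)$ for $-d\leq x\leq0$.
\item[(ii)] $g_n(x)\geq g_n(0)+f(D-x)-f(D)$ for $0\leq x\leq D-d$.
\item[(iii)] $g_n(x)\leq g_n(0)+1$ for $-D\leq x\leq0$.
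\end{itemize}
\end{lem}

\begin{proof}
Let $z_1<\cdots<z_{q-1}$ be the fractional parts of the numbers $(-1)^{n-1}r\alpha$, $1\leq r<q$, so that
\[
g_n(x)=\sum_{k=1}^{q-1}f(z_k-x).
\]
By \eqref{best} these points lie in $[D,1-D]$ and are at least $D$ apart. The choice $r=q'$ gives the point $D$, and replacing $r$ by $q-r$ turns a point $z$ into $1-d-z$. Hence
\begin{equation}\label{z}
z_1=D,\qquad z_{k+1}-z_k\geq D,\qquad z_{q-k}=1-d-z_k .
\end{equation}

(i) The last relation gives $f(z_{q-k}-x)=f(z_k+d+x)$, and summing over $k$ proves the symmetry. For $-d-D<x<D$ all the numbers $z_k-x$ lie in $(0,1)$, so $g_n$ is concave on this interval. Since $g_n(-d)=g_n(0)$, the inequality follows.

(ii) We set aside the term with $z_1$, and pair $z_{k+1}$ with $z_{q-k}$:
\[
g_n(x)=f(D-x)+\frac12\sum_{k=1}^{q-2}\big(f(z_{k+1}-x)+f(z_k+d+x)\big).
\]
The identity $\sin(u-y)\sin(v+y)=\sin u\sin v+\sin y\sin(u-v-y)$ now gives
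\begin{equation}\label{exact}
g_n(x)-g_n(0)=f(D-x)-f(D)+\frac12\sum_{k=1}^{q-2}\log\big(1+w_k(x)\big)
\end{equation}
for $0\leq x\leq D-d$, where
\[
w_k(x)=\frac{\sin\pi x\,\sin\pi(z_{k+1}-z_k-d-x)}{\sin\pi(z_k+d)\,\sin\pi z_{k+1}} .
\]
By \eqref{z} we have $0\leq z_{k+1}-z_k-d-x<1$, and the denominator is positive. Thus $w_k(x)\geq0$.

(iii) Equality holds in (ii) at $x=0$, so $g_n'(0)\geq-f'(D)=-\pi\cot\pi D\geq-1/D$. For $-D\leq x\leq0$, concavity then gives $g_n(x)\leq g_n(0)+g_n'(0)x\leq g_n(0)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
By parts (i) and (ii) of Lemma \ref{lem:shape},
\begin{equation}\label{int}
\int_{-D}^0g_n=\int_{-d}^0g_n+\int_0^{D-d}g_n\geq Dg_n(0)+F(D)-F(d)-(D-d)f(D).
\end{equation}
Part (i) at the index $n-1$ says that $g_{n-1}\geq g_{n-1}(0)$ on $[-D,0]$, and hence on $[-d,0]$. We insert both bounds in \eqref{id}, and then use \eqref{F} and \eqref{g0}:
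\begin{align*}
0&\geq Dg_n(0)+d\,g_{n-1}(0)+2F(D)-(D-d)f(D)\\
&\geq D\big(g_n(0)+f(D)-2\big)+d\big(g_{n-1}(0)+f(D)\big)\\
&=D\big(\log P_{q_n}-f(d)+f(D)-2\big)+d\log P_{q_{n-1}} .
\end{align*}
Dividing by $D$ and exponentiating proves \eqref{upper}.

Next we bound \eqref{id} from above, using \eqref{F} and part (iii) at the indices $n$ and $n-1$:
\[
0\leq D\log\big(2\pi D\,P_{q_n-1}\big)+d\log\big(2\pi d\,P_{q_{n-1}-1}\big).
\]
At least one of the two logarithms is therefore non-negative. Since $D<1/q_n$ and $d<1/q_{n-1}$, this proves \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

Fix $N\geq1$. Since $\|q_n\alpha\|\to0$, both of the quotients
\[
\frac{P_{q_n+N}}{P_{q_n}}=\prod_{r=1}^N|2\sin\pi(r\alpha+q_n\alpha)|,\qquad
\frac{P_{q_n-1}}{P_{q_n-1-N}}=\prod_{r=1}^N|2\sin\pi(r\alpha-q_n\alpha)|
\]
tend to $P_N>0$ as $n\to\infty$.

Let $c=\liminf_nP_{q_n}<1$ and $L=\liminf_MP_M$. The first limit shows that $L\leq cP_N$ for every $N$. Hence $L$ is finite and $L\leq cL$, which forces $L=0$.

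By \eqref{lower}, we have $P_{q_n-1}\geq q_n/(2\pi)$ for infinitely many $n$. Along the corresponding values $M=q_n-1-N$, the second limit gives
\[
\limsup_{M\to\infty}\frac{P_M}{M}\geq\frac1{2\pi P_N}.
\]
This holds for every $N$, and the right-hand side is unbounded because $L=0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Since $\delta_n\to0$, the right-hand side of \eqref{upper} equals $(e^2+o(1))\rho_n$. By \eqref{cf}, $\rho_n<\frac18$ whenever $a_{n+1}\geq8$. As $e^2<8$, there is a constant $\lambda<1$ such that
\begin{equation}\label{lambda}
P_{q_n}\,P_{q_{n-1}}^{\,\rho_n}\leq\lambda\qquad\text{for infinitely many } n .
\end{equation}
For each such $n$, the smaller of $P_{q_n}$ and $P_{q_{n-1}}$ is at most $\lambda^{1/(1+\rho_n)}\leq\sqrt\lambda$. Thus $\liminf_nP_{q_n}<1$, and Theorem \ref{thm:crit} gives \eqref{goal}. \qed

\section{The optimal cutoff}\label{sec:seven}

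To recover the first assertion of Hauke's theorem, it remains to treat the case $\limsup_na_n=7$. There are then infinitely many $n\geq4$ with $a_{n+1}=7$ and $a_{n+2}\leq7$, and for these $1/\rho_n>7+\frac18$. We improve \eqref{upper} for such $n$ by keeping the terms $k=1$ and $k=q-2$ in \eqref{exact}. These indices are distinct because $q\geq5$, and $w_1=w_{q-2}$ by \eqref{z}.

Let $0\leq x\leq D-d$ and $s=D+d+x\in(0,1)$. The function
\[
\frac{\sin\pi(z-s)}{\sin\pi z}=\cos\pi s-\sin\pi s\cot\pi z
\]
increases with $z\in(0,1)$, and $z_2\geq2D$. Using also that $(\sin\pi t)/t$ decreases on $(0,1)$, we get
\[
w_1(x)\geq\frac{\sin\pi x}{\sin\pi(D+d)}\cdot\frac{\sin\pi(D-d-x)}{\sin2\pi D}\geq\frac{x(D-d-x)}{2D(D+d)}=:w(x).
\]
Since $0\leq w\leq\frac18$, we have $\log(1+w)\geq w/(1+w)\geq\frac89w$. We may therefore add to the right-hand side of \eqref{int} the quantity
\[
\frac89\int_0^{D-d}w(x)\,dx=\frac{2D}{27}\cdot\frac{(1-\rho_n)^3}{1+\rho_n}\geq\frac{2D}{27}\cdot\frac{(6/7)^3}{8/7}=\frac{2D}{49}.
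\]
This replaces the constant $e^2$ in \eqref{upper} by $e^{2-2/49}<7.1<7+\frac18$. So \eqref{lambda} holds again for some $\lambda<1$, and \eqref{goal} follows as in Section \ref{sec:main}. \qed

\end{document}
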